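\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Gbar}{\overline{\mathbf{G}}}
\newcommand{\Pbar}{\overline{\mathrm{Pic}}}
\newcommand{\Perf}{\mathrm{Perf}}
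\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbb{R}\!\operatorname{Hom}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\Supp}{\operatorname{Supp}}

\title{Optimality of Abel decompositions for linear series on integral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether Jiang's semiorthogonal decompositions for derived spaces of linear series on integral curves can be refined, other than by separating connected components. Linearly over the compactified Picard scheme they cannot, whatever the singularities, and the same holds for coherent systems of any rank. For locally planar curves they cannot be refined even without linearity. No generality assumption on the curve is needed.

For non-planar curves the last statement is false. We show that every Grassmannian occurs, with trivial derived structure, as a connected component of a space of linear series of degree less than $g-1$ on a rational seminormal curve of arithmetic genus $g$. The case of series of dimension zero on arbitrary integral curves is not settled here.
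\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be an integral projective curve of arithmetic genus $g\ge1$ over an algebraically closed field. Let $\Pbar^d_C$ be the Altman--Kleiman scheme of torsion-free sheaves of rank one and degree $d$ \cite{AK80}. For $\ell\ge-1$, Jiang \cite[\S4.3]{J25} constructs a derived scheme with a quasi-smooth Abel map
\[
\Gbar^\ell_d\longrightarrow\Pbar^d_C .
\]
Its points are the pairs $(I,V)$ with $V\subseteq H^0(C,I)$ of dimension $\ell+1$. Thus $\Gbar^{-1}_d=\Pbar^d_C$, while $\Gbar^0_d$ is his derived Quot scheme $\mathbf{Quot}^d_{\omega}$. For $d\ge g-1$ he obtains a semiorthogonal decomposition
\begin{equation}\label{eq:abel}
\Perf(\Gbar^\ell_d)=\left\langle \tbinom{1-g+d}{j}\text{ copies of }\Perf(\Gbar^{\ell-j}_{2g-2-d})\ \Big|\ 0\le j\le\ell+1\right\rangle .
\end{equation}
See \cite[\S\S4.2--4.3]{J25}, and \cite{JZ} for positive characteristic. All the spaces on the right have degree at most $g-1$. For $\ell=0$, Jiang predicts that their categories are indecomposable. We study this question for all $\ell$.

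A space of linear series can be disconnected, for instance when the Brill--Noether number is zero. We therefore call a decomposition $\Perf(X)=\langle\cA,\cB\rangle$ \emph{topological} if $X=X_1\sqcup X_2$ with $\cA=\Perf(X_1)$ and $\cB=\Perf(X_2)$. When $X$ is connected, this means that $\cA=0$ or $\cB=0$.

\begin{theorem}[Corollary \ref{cor:relative} and Theorem \ref{thm:planar}]\label{thm:intro:positive}
Let $d\le g-1$ and $\ell\ge-1$.
\begin{enumerate}
\item For any integral curve $C$, every $\Pbar^d_C$-linear semiorthogonal decomposition of $\Perf(\Gbar^\ell_d)$ is topological.
\item If $C$ is locally planar, every semiorthogonal decomposition of $\Perf(\Gbar^\ell_d)$ is topological.
\end{enumerate}
\end{theorem}

The theorem holds in every characteristic. It allows Brill--Noether special curves, for which $\Gbar^\ell_d$ has excess dimension and a nontrivial derived structure. Part (1) is a case of a statement about derived Grassmannians of complexes of non-positive rank (Theorem \ref{thm:relative}). That statement also covers families of curves and coherent systems of higher rank.

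\subsection{Non-planar curves}
One might expect planarity in part (2) to be only a technical hypothesis. Our second result shows that it cannot be dropped.

\begin{theorem}[Theorem \ref{thm:grass}]\label{thm:intro:negative}
For all integers $0<a<b$, there are a rational seminormal curve $C$ over $\CC$ with four singular points, and integers $\ell\ge2$ and $d<g-1$, such that the Grassmannian $\Gr(a,b)$ is a connected component of the derived scheme $\Gbar^\ell_d$.
\end{theorem}

The derived structure on this component is trivial, so its category has a full exceptional collection \cite{Kap}. The decomposition \eqref{eq:abel} of $\Perf(\Gbar^\ell_{2g-2-d})$ can therefore be refined beyond connected components. The smallest example has genus $12$ and four quadruple points, and $\PP^1$ is a connected component of $\Gbar^2_9$ (Example \ref{ex:smallest}).

The two theorems are reconciled by the canonical class of $\Pbar^d_C$. It is trivial for planar curves. For the curves of Theorem \ref{thm:intro:negative}, an open part of $\Pbar^d_C$ is open in a product of Grassmannians. Over that part, linear series are subrepresentations of a quiver representation. The point is to find a complete family of them that stays away from the boundary.

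Theorem \ref{thm:intro:negative} does not contradict Jiang's prediction, which concerns $\ell=0$. For $\ell=0$ and non-planar $C$ we prove only the linear statement, Theorem \ref{thm:intro:positive}(1).

\subsection{Related works}
Lin \cite{Lin} proved the indecomposability of $\mathrm{Sym}^d(C)$ for smooth $C$ and $d\le g-1$. Lin and Yu \cite{LY} treated all $\ell$ on a general smooth curve. Jiang and Lin \cite{JL} treated $\ell=0$ on locally planar curves. Theorem \ref{thm:intro:positive}(2) contains these statements, and its proof follows their idea of moving the theta divisor and the incidence divisors.

The use of canonical sections to obstruct decompositions is due to Kawatani and Okawa \cite{KO}. It was extended to Cohen--Macaulay varieties by Spence \cite{Sp}, and to the relative setting by Okawa \cite{Ok}. Proposition \ref{prop:criterion} adapts their argument to derived schemes, with no Cohen--Macaulay assumption. For smooth curves, linearity over the Jacobian is automatic by Pirozhkov's theorem \cite{Pir}. Our two theorems together show that this fails over compactified Jacobians in general.

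Describing torsion-free sheaves by Grassmannians on the normalization goes back to Rego \cite{Reg} and to Altman and Kleiman \cite{AK90}. The Wronskian estimate in Lemma \ref{lem:wronski} is that of Eisenbud and Harris \cite{EH}. We also use King's stability for quiver representations \cite{King}.

\subsection{Notations and conventions}
\begin{itemize}
\item \textbf{Derived schemes.} They are quasi-compact and separated, with Noetherian classical truncation. Pullbacks, pushforwards, duals and tensor products of complexes are derived.
\item \textbf{Decompositions.} The notation $\Perf(X)=\langle\cA,\cB\rangle$ means that $\RHom(\cB,\cA)=0$ and that every $F$ lies in an exact triangle $F_\cB\to F\to F_\cA$ with $F_\cA\in\cA$ and $F_\cB\in\cB$. Each component is an orthogonal of the other, so both are closed under direct summands. Given $f\colon X\to B$, the decomposition is \emph{$B$-linear} if both components are stable under tensoring with $f^*\Perf(B)$.
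\item \textbf{Grassmannians.} The Grassmannian $\Gr(k,H)$ parametrizes $k$-dimensional \emph{subspaces} of $H$.
\end{itemize}

\section{Decompositions of derived Grassmannians}

\subsection{A criterion for topological decompositions}
We use the following fact twice. Suppose that $F$ and $G$ are perfect, and that one of them is supported at a closed point $x$. Then
\begin{equation}\label{eq:point}
\RHom(F,G)=0\quad\Longrightarrow\quad x\notin\Supp F\cap\Supp G .
\end{equation}
Indeed, $F^\vee\otimes G$ is supported at $x$, so its global sections can be computed on an affine neighborhood of $x$. They vanish only if $F^\vee\otimes G=0$. The support of this tensor product is $\Supp F\cap\Supp G$.

\begin{proposition}\label{prop:criterion}
Let $X$ be a derived scheme and let $\Perf(X)=\langle\cA,\cB\rangle$. Suppose that for each closed point $x\in X$ there are a line bundle $\sL$ and a section $\sigma\colon\sO_X\to\sL$, invertible at $x$, such that
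\[
\RHom(F,G\otimes\sL)=0\qquad\text{for all }F\in\cA,\ G\in\cB .
\]
Then the decomposition is topological.
\end{proposition}

\begin{proof}
Fix $x$, and let $U\ni x$ be the open set on which $\sigma$ is invertible. Choose a perfect complex $P$ with support $\{x\}$. For instance, take the Koszul complex of generators of the maximal ideal on an affine neighborhood, and extend it by zero. Consider the triangle
\[
P_\cB\to P\to P_\cA\xrightarrow{\ \eta\ }P_\cB[1].
\]
By hypothesis, the composite of $\eta$ with $\sigma\colon P_\cB[1]\to P_\cB\otimes\sL[1]$ is zero. Hence $\eta|_U=0$. On the other hand, $\eta$ is an isomorphism on $X\setminus\{x\}$. So $P_\cA$ and $P_\cB$ vanish on $U\setminus\{x\}$.

Each of them is therefore the direct sum of a complex supported at $x$ and a complex supported on $X\setminus U$. The map $\eta$ identifies the two summands supported on $X\setminus U$, up to a shift. These summands thus lie in $\cA\cap\cB=0$. Now both $P_\cA$ and $P_\cB$ are supported at $x$, and $\RHom(P_\cB,P_\cA)=0$. By \eqref{eq:point}, one of them is zero. That is, $P\in\cA$ or $P\in\cB$.

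If $P\in\cB$, then \eqref{eq:point} shows that no object of $\cA$ has $x$ in its support. If $P\in\cA$, the same holds for $\cB$. Every nonempty closed subset of $X$ contains a closed point, so
\[
\Supp F\cap\Supp G=\emptyset\qquad\text{for all }F\in\cA,\ G\in\cB .
\]
Let $X_1$ and $X_2$ be the supports of $(\sO_X)_\cA$ and $(\sO_X)_\cB$. They are closed and disjoint, and they cover $X$. Moreover $\cA\subseteq\Perf(X_1)$ and $\cB\subseteq\Perf(X_2)$. Since $\cA$ and $\cB$ generate $\Perf(X)$, both inclusions are equalities.
\end{proof}

\subsection{Relative duality}
\begin{construction}\label{con:grass}
Let $B$ be a Noetherian scheme with an ample line bundle. Let $K=[K^0\to K^1]$ be a complex of vector bundles on $B$ in cohomological degrees $0$ and $1$. Write $n_0,n_1$ for their ranks, and put
\[
\chi=n_0-n_1,\qquad \theta=\det K^1\otimes(\det K^0)^{-1}.
\]
For $k\ge0$, let $\Gamma=\Gr(k,K^0)\to B$, with tautological subbundle $\sV$. The composite $\sV\to K^0\to K^1$ is a section of $\sV^\vee\otimes K^1$ on $\Gamma$. We denote its derived zero locus by
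\[
f\colon\bG(K,k)\to B .
\]
This is Jiang's derived Grassmannian of rank $k$ quotients of $K^\vee$ \cite[\S4]{J22b}. It depends only on the quasi-isomorphism class of $K$, it commutes with base change, and it carries a tautological map $\sV\to f^*K$.
\end{construction}

The relative canonical bundle of $\Gamma$ is $(\det\sV)^{n_0}\otimes(\det K^0)^{-k}$. The determinant of $\sV^\vee\otimes K^1$ is $(\det\sV)^{-n_1}\otimes(\det K^1)^k$. By adjunction, the relative dualizing complex of $f$ is $\sW[v]$, where
\begin{equation}\label{eq:canonical}
\sW=(\det\sV^\vee)^{-\chi}\otimes f^*\theta^{k},\qquad v=k(\chi-k).
\end{equation}
The map $f$ is proper and quasi-smooth. So $f_*$ preserves perfect complexes, and Grothendieck duality \cite[Theorem 3.8]{J22a} gives
\begin{equation}\label{eq:duality}
f_*(E^\vee\otimes\sW)[v]\simeq(f_*E)^\vee\qquad\text{for }E\in\Perf(\bG(K,k)).
\end{equation}
This requires no assumption on the singularities of $B$.

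\subsection{Linear decompositions}
\begin{theorem}\label{thm:relative}
In the setting of Construction \ref{con:grass}, assume that $\chi\le0$. Then every $B$-linear semiorthogonal decomposition of $\Perf(\bG(K,k))$ is topological.
\end{theorem}

\begin{proof}
Let $\langle\cA,\cB\rangle$ be such a decomposition, and let $F\in\cA$ and $G\in\cB$. For every $P\in\Perf(B)$, linearity gives
\[
\RHom\big(P,f_*(G^\vee\otimes F)\big)=\RHom(f^*P\otimes G,F)=0 .
\]
Hence $f_*(G^\vee\otimes F)=0$. By \eqref{eq:duality}, also $f_*(F^\vee\otimes G\otimes\sW)=0$. The projection formula then yields
\[
\RHom(F,G\otimes\sW\otimes f^*H)=0
\]
for every line bundle $H$ on $B$.

Choose line bundles $H_1$ and $H_2$ on $B$ such that $(K^0)^\vee\otimes H_1$ and $\theta^k\otimes H_2$ are globally generated. Then $\det\sV^\vee\otimes H_1^k$ is globally generated on $\Gamma$. Put $H=H_1^{-k\chi}\otimes H_2$. Since $\chi\le0$, formula \eqref{eq:canonical} shows that $\sW\otimes f^*H$ is the restriction of a globally generated line bundle on $\Gamma$. Now apply Proposition \ref{prop:criterion}.
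\end{proof}

\begin{corollary}\label{cor:relative}
Let $B$ be a Noetherian scheme with an ample line bundle, and let $q\colon\mathscr{C}\to B$ be a flat projective family of integral curves. Let $\mathscr{E}$ be a $B$-flat coherent sheaf on $\mathscr{C}$ with fiberwise Euler characteristic $\chi$. Put
\[
X=\bG(q_*\mathscr{E},k)\quad\text{if }\chi\le0,\qquad\text{or}\qquad
X=\bG\big((q_*\mathscr{E})^\vee[-1],k\big)\quad\text{if }\chi\ge0 .
\]
Then every $B$-linear semiorthogonal decomposition of $\Perf(X)$ is topological. In particular, Theorem \ref{thm:intro:positive}(1) holds.
\end{corollary}

\begin{proof}
Both complexes are perfect, with fiberwise cohomology in degrees $0$ and $1$. As $B$ has an ample line bundle, they are represented by two-term complexes of vector bundles. Their ranks are $\chi$ and $-\chi$, so Theorem \ref{thm:relative} applies.

For the last assertion, take $B=\Pbar^d_C$ and let $\mathscr{E}=\sJ$ be the universal sheaf. Then $\chi=1-g+d$, and $\Gbar^\ell_d=\bG(q_*\sJ,\ell+1)$ by definition.
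\end{proof}

The two spaces in the corollary parametrize subspaces of $H^0$ and of $(H^1)^\vee$, respectively. The second is the base change to $B$ of the space $\bG^\omega$ that appears in the decomposition for coherent systems in \cite[\S4.4]{J25}.

\section{Linear series on locally planar curves}

Let $C$ be integral and locally planar, over an algebraically closed field. The only property of such curves that we use is the following: $\Pbar^d_C$ is a Gorenstein projective variety of dimension $g$ with trivial dualizing sheaf \cite[Theorem A]{MRV}.

\begin{theorem}\label{thm:planar}
For $d\le g-1$ and $\ell\ge-1$, every semiorthogonal decomposition of $\Perf(\Gbar^\ell_d)$ is topological.
\end{theorem}

\begin{proof}
Put $B=\Pbar^d_C$, $k=\ell+1$ and $c=g-1-d\ge0$. Let $\sJ$ be the universal sheaf on $C\times B$, rigidified at a smooth point $p\in C$. Let $q\colon C\times B\to B$ be the projection. We use the notation of Construction \ref{con:grass} for $K=q_*\sJ$, so that $\chi=-c$. Write $X=\Gbar^\ell_d$, and let $\Perf(X)=\langle\cA,\cB\rangle$.

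\emph{Step 1: a family of sections.} For a smooth point $y\in C$, the restriction $\sJ_y$ of $\sJ$ to $\{y\}\times B$ is a line bundle. Evaluation at $y$ gives a map $\sV\to f^*K\to f^*\sJ_y$. So $k$ smooth points determine, by taking the determinant, a section
\[
\delta_{y_1,\dots,y_k}\quad\text{of}\quad\det\sV^\vee\otimes f^*(\sJ_{y_1}\otimes\dots\otimes\sJ_{y_k}).
\]
For a line bundle $M$ of degree $c$ on $C$, the complex $q_*(\sJ\otimes M)$ has rank zero. The inverse $\theta_M$ of its determinant has a section $\vartheta_M$ that is nonzero exactly at the sheaves $I$ with $\RG(C,I\otimes M)=0$. Since $\sJ_p$ is trivial, we have $\theta_{\sO(cp)}\simeq\theta$.

Let $T=(C_{\mathrm{sm}})^k\times\mathrm{Pic}^c_C$, an irreducible variety. For $t=(y_1,\dots,y_k,M)\in T$, put
\[
N_t=(\sJ_{y_1}\otimes\dots\otimes\sJ_{y_k})^{c}\otimes(\theta_M\otimes\theta^{-1})^k,\qquad
\sigma_t=\delta_{y_1,\dots,y_k}^{\,c}\cdot f^*\vartheta_M^{\,k}.
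\]
The $N_t$ are the fibers of a line bundle $\mathscr{N}$ on $T\times B$. The fiber at $t_0=(p,\dots,p,\sO(cp))$ is trivial. By \eqref{eq:canonical}, $\sigma_t$ is a section of $\sW\otimes f^*N_t$.

\emph{Step 2: a general $\sigma_t$ is invertible at a given point $x=(I,V)$.} Because $I$ is torsion-free and $C$ is integral, $k$ general smooth points impose independent conditions on $V$. So $\delta_{y_1,\dots,y_k}(x)\neq0$ for general $y_1,\dots,y_k$.

Next take a line bundle $M'$ of large degree, so that $H^1(I\otimes M')=0$. As long as $h^0>0$, subtracting a general smooth point lowers $h^0$ by one and keeps $H^1=0$. We thus reach an $M$ with $\RG(I\otimes M)=0$, necessarily of degree $c$. This condition on $M$ is open. Hence $\sigma_t(x)\ne0$ for all $t$ in a dense open subset $T_x\subseteq T$.

\emph{Step 3: a general $N_t$ preserves semiorthogonality.} The map from $X$ to the projective scheme $\Gamma$ is affine. The pullback $P$ of a compact generator on $\Gamma$ is therefore a compact generator on $X$, and it generates $\Perf(X)$ as a thick subcategory. It follows that $P_\cA$ and $P_\cB$ generate $\cA$ and $\cB$ as thick subcategories.

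Pull the perfect complex $f_*(P_\cB^\vee\otimes P_\cA)$ back to $T\times B$, tensor it with $\mathscr{N}^{-1}$, and push it forward to $T$. The result is perfect, and its fiber at $t$ is $\RHom(P_\cB\otimes f^*N_t,P_\cA)$. This fiber vanishes at $t_0$, and hence on a dense open subset $T'\subseteq T$. Thus
\begin{equation}\label{eq:twisted}
\RHom(G\otimes f^*N_t,F)=0\qquad\text{for all }t\in T',\ F\in\cA,\ G\in\cB .
\end{equation}

\emph{Step 4: conclusion.} Given a closed point $x$, choose a closed point $t\in T_x\cap T'$. Combine \eqref{eq:duality} with Serre duality on $B$, whose dualizing complex is $\sO_B[g]$. This gives
\[
\RHom(F,G\otimes\sW\otimes f^*N_t)\simeq\RHom(G\otimes f^*N_t,F)^\vee[-v-g].
\]
The right side vanishes by \eqref{eq:twisted}. So Proposition \ref{prop:criterion} applies, with $\sL=\sW\otimes f^*N_t$ and $\sigma=\sigma_t$.
\end{proof}

\section{Linear series on seminormal curves}

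From now on we work over $\CC$. Let $t$ be the coordinate on $\mathbb{A}^1\subset\PP^1$. Let $D_1,\dots,D_4\subset\mathbb{A}^1$ be disjoint sets of $m$ points each. Let $\nu\colon\PP^1\to C$ glue each $D_i$ transversally to a single point $p_i$. Thus $\sO_C$ consists of the functions that are constant on each $D_i$, and $g=4(m-1)$.

\subsection{An open subscheme of the compactified Picard scheme}
Fix $e\ge0$ and $0<w<m$. Put $L=\nu_*\sO_{\PP^1}(e\cdot\infty)$. Its space of sections $H_e$ consists of the polynomials of degree at most $e$. Let $P=\prod_{i}\Gr(w,\CC^{D_i})$. For $W=(W_i)\in P$, define
\begin{equation}\label{eq:IW}
I_W=\ker\Big(L\longrightarrow\bigoplus_{i=1}^4\CC^{D_i}/W_i\Big).
\end{equation}
The maximal ideal of $p_i$ kills $\CC^{D_i}$, so $I_W$ is an $\sO_C$-module. It is torsion-free of rank one, with
\begin{equation}\label{eq:degree}
\chi(I_W)=e+1-4(m-w),\qquad d=\deg I_W=e+4(w-1).
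\end{equation}
These sheaves form a flat family over $P$, so they define a morphism $\varphi\colon P\to\Pbar^d_C$.

Let $P^\circ\subset P$ be the open set on which no $W_i$ contains a coordinate line or lies in a coordinate hyperplane.

\begin{proposition}\label{prop:chart}
The restriction of $\varphi$ to $P^\circ$ is an open immersion.
\end{proposition}

\begin{proof}
Let $W\in P^\circ$ and $I=I_W$. As no $W_i$ lies in a coordinate hyperplane, $I$ generates $L$ over $\nu_*\sO_{\PP^1}$, and the fiber of $I$ at $p_i$ is $W_i$. The first fact shows that every map $I\to L$ is a scalar multiple of the inclusion. Hence $\varphi$ is injective on $P^\circ$. The second fact gives
\[
\Hom(I,L/I)=\bigoplus_i\Hom(W_i,\CC^{D_i}/W_i)=T_WP .
\]
Up to sign, the differential of $\varphi$ is the connecting map
\[
\partial\colon\Hom(I,L/I)\to\Ext^1(I,I).
\]
It is injective, because $\Hom(I,I)=\Hom(I,L)$.

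We show that $\partial$ is surjective. Let $\mathscr{K}$ be the sheaf of rational functions. Since $\Ext^1(I,\mathscr{K})=0$, each class in $\Ext^1(I,I)$ comes from a map $\psi\colon I\to\mathscr{K}/I$. We may change $\psi$ by adding the multiplication map of a rational function. We claim that the composite
\[
\bar\psi\colon I\longrightarrow\mathscr{K}/L=\bigoplus_{y\in\PP^1}\CC(t)/\sO(e\cdot\infty)_y
\]
is multiplication by a collection of principal parts $(f_y)\in\bigoplus_y\CC(t)/\sO_{\PP^1,y}$.

The claim is clear at smooth points of $C$. At $p_i$ we pass to completions, and use a local parameter $t_y$ at each $y\in D_i$. Then
\[
\mathfrak{m}=\prod_{y\in D_i}t_y\CC[[t_y]],\qquad \widehat{I}=W_i+\mathfrak{m}\ \subset\ \prod_{y\in D_i}\CC((t_y)).
\]
Let $\epsilon_y$ be the idempotent of the $y$-th factor. For $u\in\widehat I$, let $\psi(u)_y$ be the $y$-th component of a lift of $\psi(u)$. Choose $u^y\in W_i$ with $y$-th coordinate $1$, and put $f_y=\psi(u^y)_y$. For any $u\in\widehat I$ we have
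\[
(t_y\epsilon_y)\cdot u=(t_yu_y\epsilon_y)\cdot u^y,
\]
and both multipliers lie in $\mathfrak{m}$. Applying $\psi$ gives
\[
t_y\big(\psi(u)_y-u_yf_y\big)\epsilon_y\in\widehat I .
\]
Since $\epsilon_y\notin W_i$, we have $\widehat I\cap\CC((t_y))\epsilon_y=t_y\CC[[t_y]]\epsilon_y$. Hence $\psi(u)_y\equiv u_yf_y$ modulo $\CC[[t_y]]$, which proves the claim.

Because $H^1(\PP^1,\sO)=0$, some rational function $f$ has principal parts $(f_y)$. Then $\psi-f$ takes values in $L/I$, so the given class lies in the image of $\partial$.

Thus $\varphi$ is bijective on tangent spaces at $W$. Put $N=\dim P$. The completed local ring of $\Pbar^d_C$ at $I$ is a quotient of $\CC[[z_1,\dots,z_N]]$, and it surjects onto $\widehat{\sO}_{P,W}\simeq\CC[[z_1,\dots,z_N]]$. A surjective endomorphism of a Noetherian ring is an isomorphism, so both surjections are isomorphisms. Hence $\varphi|_{P^\circ}$ is \'etale and injective, and so it is an open immersion.
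\end{proof}

\subsection{Linear series as subrepresentations}\label{subsec:quiver}
Consider the quiver with one source, four sinks, and one arrow from the source to each sink. Evaluation of polynomials defines a representation
\[
R_e(D)=\big(H_e\to\CC^{D_i}\big)_{i=1,\dots,4}.
\]
Let $\mathscr{Q}_i$ be the tautological quotient bundle on the $i$-th factor of $P$. By \eqref{eq:IW}, the cohomology of the family $I_W$ is computed by the complex $[H_e\otimes\sO_P\to\bigoplus_i\mathscr{Q}_i]$.

Let $\mathbf{Z}\subset\Gr(k,H_e)\times P$ be the derived zero locus of the resulting section $s$ of $\bigoplus_i\sV^\vee\otimes\mathscr{Q}_i$. By base change and Proposition \ref{prop:chart},
\begin{equation}\label{eq:open}
\mathbf{Z}\times_PP^\circ\ \text{ is an open derived subscheme of }\ \Gbar^{k-1}_d .
\end{equation}
The points of $\mathbf{Z}$ are the subrepresentations $Y=(V,W_1,\dots,W_4)$ of $R=R_e(D)$ with dimension vector $(k;w,w,w,w)$. The differential of $s$ at $Y$ is the map
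\[
\Hom(V,H_e/V)\oplus\bigoplus_i\Hom(W_i,\CC^{D_i}/W_i)\longrightarrow\bigoplus_i\Hom(V,\CC^{D_i}/W_i).
\]
This is the standard complex that computes $\Hom(Y,R/Y)$ and $\Ext^1(Y,R/Y)$. In particular, $\mathbf{Z}$ is classical and smooth at $Y$ whenever $\Ext^1(Y,R/Y)=0$.

We control subrepresentations by the following estimate.

\begin{lemma}\label{lem:wronski}
Fix integers $1\le k\le e+1$, and integers $m_1,\dots,m_r$ and $w_1,\dots,w_r$ with $0\le w_i\le\min(k,m_i)$. Let $E_1,\dots,E_r\subset\mathbb{A}^1$ be general sets of sizes $m_1,\dots,m_r$. Suppose that there is a $k$-dimensional subspace $V\subseteq H_e$ such that $V\to\CC^{E_i}$ has rank at most $w_i$ for each $i$. Then
\[
\sum_i(k-w_i)(m_i-w_i)\le k(e+1-k).
\]
\end{lemma}

\begin{proof}
The rank condition on $V\to H^0(\sO_{E_i})$ makes sense for all effective divisors $E_i$, and it is closed. Since $\Gr(k,H_e)$ is proper, the tuples for which some $V$ exists form a closed subset of $\prod_i\mathrm{Sym}^{m_i}\mathbb{A}^1$. So if $V$ exists for general tuples, it exists for $E_i=m_iz_i$ with distinct points $z_i$.

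In that case, let $o_0<\dots<o_{k-1}$ be the vanishing orders of $V$ at $z_i$. At most $w_i$ of them are smaller than $m_i$. Hence $o_j-j\ge m_i-w_i$ for $j\ge w_i$. The Wronskian of $V$ vanishes at $z_i$ to order
\[
\sum_j(o_j-j)\ge(k-w_i)(m_i-w_i).
\]
The Wronskian is a nonzero polynomial of degree at most $k(e+1-k)$, and the inequality follows.
\end{proof}

\subsection{A rigid representation}
Fix $n\ge2$, and put $\mu=2n-1$ and $\alpha=(\mu;n,n,n,n)$. The Euler form of the quiver satisfies
\[
\langle\alpha,\alpha\rangle=\mu^2+4n^2-4\mu n=1 .
\]
For a representation $Y=(V,W_1,\dots,W_4)$, put
\[
\zeta(Y)=\mu\sum_i\dim W_i-4n\dim V ,
\]
so that $\zeta(\alpha)=0$. A representation with $\zeta=0$ is \emph{semistable} if $\zeta\ge0$ on all its subrepresentations. It is \emph{stable} if $\zeta>0$ on the nonzero proper ones. The semistable representations form an abelian category whose simple objects are the stable ones \cite{King}.

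\begin{lemma}\label{lem:stable}
Let $E_1,\dots,E_4\subset\mathbb{A}^1$ be general sets of $n$ points. Then $M=R_{\mu-1}(E)$ is stable, $\operatorname{End}(M)=\CC$, and $\Ext^1(M,M)=0$.
\end{lemma}

\begin{proof}
Let $Y=(V,W_i)$ be a nonzero proper subrepresentation, and put $k=\dim V$. If $k=0$, then $\zeta(Y)>0$. The case $k=\mu$ does not occur, because the four maps of $M$ are surjective.

So let $0<k<\mu$. Let $w_i\le\dim W_i$ be the rank of $V\to\CC^{E_i}$, and write $\sum_iw_i=2k+\delta$. Only finitely many such numerical data are possible, so Lemma \ref{lem:wronski} applies to all of them at once. Using $\sum_iw_i^2\ge(2k+\delta)^2/4$, we get
\[
k(2n-1-k)\ \ge\ \sum_i(k-w_i)(n-w_i)\ \ge\ 2kn-k^2-\delta n+\frac{\delta^2}{4}.
\]
That is, $\delta n\ge k+\delta^2/4$. Hence either $\delta\ge2$, or $\delta=1$ and $k\le n-1$. In both cases $\zeta(Y)\ge\mu\delta-2k>0$.

So $M$ is stable, and therefore $\operatorname{End}(M)=\CC$. Finally, $\dim\Ext^1(M,M)=1-\langle\alpha,\alpha\rangle=0$.
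\end{proof}

\begin{lemma}\label{lem:isotypic}
Let $b\ge1$, and let $D_1,\dots,D_4\subset\mathbb{A}^1$ be general sets of $bn$ points. Then $R_{b\mu-1}(D)\simeq M^{\oplus b}$.
\end{lemma}

\begin{proof}
The representation $M^{\oplus b}$ has no self-extensions. Its orbit is therefore open in the space of representations of dimension vector $b\alpha$. So the condition on $D$ is open, and one example suffices.

Choose the sets $E_i$ in Lemma \ref{lem:stable} to avoid $0$, and put $D_i=\{t : t^b\in E_i\}$. Then
\[
H_{b\mu-1}=\bigoplus_{j=0}^{b-1}t^j\cdot\{h(t^b): h\in H_{\mu-1}\},\qquad
\CC^{D_i}=\bigoplus_{j=0}^{b-1}t^j\cdot\CC^{E_i}.
\]
Evaluation respects these decompositions, and each summand is a copy of $M$.
\end{proof}

\subsection{Grassmannians as connected components}
Since $\Gr(a,b)\simeq\Gr(b-a,b)$, the next theorem implies Theorem \ref{thm:intro:negative}.

\begin{theorem}\label{thm:grass}
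Let $a\ge1$, $b\ge2a$ and $n\ge b$. Put $\mu=2n-1$ and
\[
m=bn,\qquad w=an,\qquad e=b\mu-1,\qquad k=a\mu .
\]
Let $C$ be the curve obtained from four general sets $D_i$ of $m$ points. Put $\ell=k-1$ and $d=e+4(w-1)$. Then $d<g-1$, and $\Gr(a,b)$ is a connected component of the derived scheme $\Gbar^\ell_d$.
\end{theorem}

\begin{proof}
By \eqref{eq:degree}, we have $d+1-g=2n(2a-b)-b<0$.

\emph{Step 1: $\mathbf{Z}\simeq\Gr(a,b)$.} By Lemma \ref{lem:isotypic}, $R=R_e(D)\simeq M\otimes\CC^b$. A subrepresentation $Y$ of dimension vector $a\alpha$ has $\zeta(Y)=0$, so it is semistable. Since $M$ is simple among semistable representations, $Y=M\otimes A$ for a unique $a$-dimensional subspace $A\subset\CC^b$.

Both $Y$ and $R/Y$ are sums of copies of $M$, so $\Ext^1(Y,R/Y)=0$. By \S\ref{subsec:quiver}, $\mathbf{Z}$ is classical and smooth. The morphism $\Gr(a,b)\to\mathbf{Z}$ given by $A\mapsto M\otimes A$ is a bijection between smooth complex varieties, so it is an isomorphism.

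\emph{Step 2: $\mathbf{Z}$ lies over $P^\circ$.} Let $Y=(V,W_i)\in\mathbf{Z}$. Since $Y\simeq M^{\oplus a}$, each map $V\to W_i$ is surjective. Moreover,
\begin{equation}\label{eq:slack}
k(e+1-k)-4(k-w)(m-w)=a(b-a)\big(\mu^2-4n(n-1)\big)=a(b-a).
\end{equation}
We apply Lemma \ref{lem:wronski} to finitely many configurations obtained by removing one point from one of the $D_i$. For general $D$, all of them are general.

Suppose that $W_i$ contains the coordinate line of some $y\in D_i$. Then $V$ has rank $w-1$ on $D_i\setminus\{y\}$. Apply Lemma \ref{lem:wronski} to this set and to the other three $D_j$. The left side of its inequality is
\[
4(k-w)(m-w)+(m-w).
\]
By \eqref{eq:slack} we get $(b-a)n\le a(b-a)$. This is false, since $n>a$.

Suppose that $W_i$ lies in the coordinate hyperplane of some $y\in D_i$. Then $V$ has rank $0$ on $\{y\}$ and rank $w$ on $D_i\setminus\{y\}$. Apply the lemma to these two sets and to the other three $D_j$. The left side is now
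\[
4(k-w)(m-w)+w .
\]
By \eqref{eq:slack} we get $an\le a(b-a)$. This is false, since $n>b-a$.

\emph{Step 3: conclusion.} By Step 2 and \eqref{eq:open}, $\mathbf{Z}$ is an open derived subscheme of $\Gbar^\ell_d$. It is proper and connected, so it is a connected component.
\end{proof}

\begin{example}\label{ex:smallest}
Take $a=1$ and $b=n=2$. Then $C$ is a rational curve with four ordinary quadruple points of embedding dimension four, and $g=12$. The component $\PP^1\subset\Gbar^2_9$ parametrizes the nets of quintics on $\PP^1$ that map each of the four sets $D_i$ into a line. Along it we have $h^0=3$ and $h^1=5$, and $\Pbar^9_C$ is smooth of dimension $16$. So the component has the expected dimension $16-3\cdot5=1$, although the classical Brill--Noether number is $-3$.
\end{example}

\begin{remark}
The component in Theorem \ref{thm:grass} embeds in $\Pbar^d_C$. Its exceptional collections are not linear over $\Pbar^d_C$, as Corollary \ref{cor:relative} requires. Step 2 relies on $V$ having large dimension, so that degenerating at a singular point costs more conditions than the family has parameters. The construction therefore gives no information when $\ell=0$.
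\end{remark}

\end{document}
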